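\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
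\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\id}{id}

\title{Non-Ulrich representation type through syzygies of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Faenzi, Malaspina and Sanna which
determines the reduced ACM subschemes of $\PP^N$ that stay CM-wild when
Ulrich sheaves are discarded. In dimension at least two and non-minimal
degree, one construction suffices: take syzygies of modules supported at a
single point.

We also reprove their classification of ACM bundles on $\PP^1\times\PP^2$,
by restricting to the fibres over $\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a reduced closed subscheme of dimension $n\ge1$ over
an algebraically closed field $\kk$. Suppose that $X$ is arithmetically
Cohen-Macaulay (ACM), so that $R=\kk[X]$ is a Cohen-Macaulay ring. The ACM
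sheaves on $X$ are those coming from graded maximal Cohen-Macaulay (MCM)
$R$-modules. The extremal ones, with the most generators for their rank, are
the Ulrich sheaves.

Eisenbud and Herzog \cite{EHe} listed the varieties with finitely many
indecomposable ACM sheaves up to twist. Drozd and Greuel \cite{DG} determined
the representation type of curves, and Faenzi and Malaspina \cite{FM} showed
that smooth quartic surface scrolls are tame. Faenzi and Pons-Llopis
\cite{FP} then proved that, outside a short list, $X$ is CM-wild: the modules
over any finitely generated algebra can be encoded in MCM $R$-modules.
Faenzi, Malaspina and Sanna \cite{FMS} asked whether this can be done without
Ulrich modules, and found that $\PP^1\times\PP^2$ is the only CM-wild variety
where it cannot. Our purpose is to give a simpler proof of their result,
which reads as follows.

\begin{maintheorem}\label{main}
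A reduced non-degenerate closed ACM subscheme $X\subset\PP^N$ of dimension
$n\ge1$ is algebraically non-Ulrich CM-wild, provided it is none of the
following:
\begin{enumerate}[label=\textup{\roman*)}]
\item a linear space;
\item a quadric of corank at most one, i.e.\ with at most one singular point;
\item a chain of smooth rational curves (type $A_t$);
\item a cycle of rational curves (type $\tilde A_t$) or a smooth elliptic curve;
\item\label{it:scroll} a smooth rational normal surface scroll of degree $3$ or $4$;
\item\label{it:segre} the Segre threefold $\PP^1\times\PP^2\subset\PP^5$;
\item the Veronese surface in $\PP^5$.
\end{enumerate}
The varieties in \ref{it:scroll} and \ref{it:segre} carry, up to twist, only
finitely many indecomposable ACM sheaves that are not Ulrich.
\end{maintheorem}

Chains and cycles are nodal curves, and the irreducible rational curve with
one node counts as a cycle. The Veronese surface is absent from the list in
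\cite[Theorem~1]{FMS}. It has to be included, since it is CM-finite, as the
introduction of that paper recalls.

On $X=\PP^1\times\PP^2$ there is a complete classification,
\cite[Theorem~2]{FMS}, which we also reprove. Denote by $F$ and $L$ the
pull-backs of the hyperplane classes of $\PP^1$ and $\PP^2$, and by
$\Omega_\pi$ the relative cotangent bundle of $\pi:X\to\PP^1$.

\begin{maintheorem}\label{segre}
On $X=\PP^1\times\PP^2$, an indecomposable ACM sheaf $\cE$ normalized by
$\HH^0(\cE)=0\ne\HH^0(\cE(1))$ is isomorphic to $\cO_X(-1)$, to $\cO_X(-L)$,
to $\Omega_\pi(L)$, or to an extension
\[
0\to\cO_X(-F)^{\oplus a}\to\cE\to\cO_X(F-L)^{\oplus b}\to0 .
\]
In the last two cases $\cE$ is Ulrich.
\end{maintheorem}

In non-minimal degree, the proof in \cite{FMS} builds on that of \cite{FP}.
One first produces wild families of Ulrich sheaves on a curve or surface
section of $X$, and then takes their syzygies over $R$. The first step is the
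hard one. It involves the classification of surfaces of almost minimal
degree, with separate arguments for cones and for reducible schemes.

Our main observation is that this step can be dropped. The local ring of a
smooth point of $X$ is already wild when $n\ge2$. One section of
$\omega_X(n-1)$ is enough to recover a module supported at that point from
its $n$-th syzygy, and to show that the syzygy is not Ulrich
(Theorem~\ref{points}). The remaining wild cases follow from one lemma on
extensions. For the finiteness statement and Theorem~\ref{segre}, we show
that every indecomposable ACM bundle concerned, apart from the twists of
$\Omega_\pi(L)$, is filtered by ACM line bundles, and we read off which
extensions can occur. This replaces the Beilinson-type computations of
\cite{FM,FMS}.

No result of \cite{DG,FM,FMS,FP} is used, and neither stability nor mutations
appear. Besides standard commutative algebra and sheaf cohomology, we need
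only the classical facts stated in \S\ref{classical}. The characteristic is
arbitrary.

Several ideas come from earlier work. Syzygies serve to produce families of
MCM modules in \cite{EHe}, in \cite{DT}, where a bimodule is resolved as we
do here, and in \cite[Theorem~B]{FP}, which is the closest precedent of
Theorem~\ref{points}. The dual complex that we use is the MCM approximation
of \cite{AB}. Sections of $\omega_X(n-1)$ are used to rule out the Ulrich
property in \cite[\S4.2]{FMS}. Ballico and Huh \cite{BaH} obtained large
families of ACM bundles on surfaces in $\PP^3$ from finite sets of points.
Other debts are indicated where they arise.

After the preliminaries of \S\ref{basic}, we prove the lemma on extensions in
\S\ref{extensions}. Wildness for $n\ge2$ is shown in \S\ref{nonminimal} and
\S\ref{minimal}, and for curves in \S\ref{curves}. The last assertion of
Theorem~\ref{main} and Theorem~\ref{segre} are proved in \S\ref{finite}.

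\section{Basic facts}\label{basic}

\subsection{Notation}

Throughout, $X\subset\PP^N$ is reduced, non-degenerate and ACM, of dimension
$n\ge1$ and degree $d$. In particular it is connected. We write $\fm$ for the
irrelevant ideal of $R$ and $\omega$ for its canonical module. All
$R$-modules are graded and finitely generated. The symbols $\Hom_R$ and
$\Ext_R$ denote graded modules, while $\Hom$, $\End$ and $\Ext$ denote their
parts of degree zero. We put $M^\vee=\Hom_R(M,\omega)$, and write $\cE^*$ for
the dual of a vector bundle $\cE$.

The functor $\Gamma_*=\bigoplus_t\HH^0(-(t))$ is an equivalence from ACM
sheaves to MCM modules. If $A=\Gamma_*\cA$ and $B=\Gamma_*\cB$ are MCM, then
$\Ext^1(B,A)$ consists of the extensions of sheaves that stay exact under
$\Gamma_*$. Hence $\Ext^1(B,A)=\Ext^1_X(\cB,\cA)$ whenever
\begin{equation}\label{compare}
\text{for each $t$, either $\HH^0(\cB(t))=0$ or $\HH^1(\cA(t))=0$.}
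\end{equation}
This is automatic for $n\ge2$.

\subsection{Ulrich modules}

Let $P=\kk[y_0,\dots,y_n]\subset R$ be a Noether normalization by linear
forms. A module $E$ is MCM if and only if it is free over $P$, and
$E^\vee=\Hom_P(E,P(-n-1))$. If $E$ is MCM of rank $r>0$, a $P$-basis has $rd$
elements. One calls $E$ \emph{Ulrich} if its first non-zero graded piece has
dimension $rd$, that is, if the basis lies in a single degree. As in
\cite{FMS}, this degree is arbitrary. Looking at $P$-bases gives:
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} An Ulrich module $E$ is generated in its initial degree, and
$E^\vee$ is Ulrich.
\item\label{U2} An extension of two non-zero MCM modules is Ulrich if and
only if both are Ulrich with the same initial degree.
\end{enumerate}
A $P$-basis of $R$ has $d$ elements, of which $N-n+1$ have degree at most
one. A basis element of degree $e$ contributes a summand $P(e-n-1)$ to
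$\omega$. So $d\ge N-n+1$, and
\begin{equation}\label{section}
d>N-n+1\quad\Longleftrightarrow\quad\HH^0(\omega_X(n-1))\ne0 .
\end{equation}
When $d=N-n+1$, one says that $X$ has \emph{minimal degree}.

\subsection{Wildness and classical results}\label{classical}

For a $\kk$-algebra $\Lambda$, let $\fmod\Lambda$ be the category of
finite-dimensional $\Lambda$-modules. A \emph{representation embedding} is an
exact $\kk$-linear functor $\Phi$ that preserves indecomposability and such
that $\Phi(V)\simeq\Phi(V')$ implies $V\simeq V'$. We call $X$
\emph{algebraically non-Ulrich CM-wild}, or \emph{non-Ulrich wild} for short,
if for every finitely generated $\Lambda$ there is a representation embedding
of $\fmod\Lambda$ into MCM $R$-modules with no Ulrich module in its image.
This is slightly more than is asked in \cite{FMS}, where finitely many Ulrich
modules of each rank are allowed.

Let $\Sigma=\kk\langle u,v\rangle$ be the free algebra. We use the following
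facts.
\begin{enumerate}[label=(F\arabic*)]
\item For every finitely generated $\Lambda$ there is a fully faithful exact
functor $\fmod\Lambda\to\fmod\Sigma$ \cite[Ch.~XIX]{SS}. So it suffices to
treat $\Lambda=\Sigma$.
\item\label{drozd} There are representation embeddings of $\fmod\Sigma$ into
$\fmod\Lambda_1$ and into $\fmod\Lambda_2$ \cite{D,Ri}, where
\[
\Lambda_1=\kk[u,v]/(u^2,uv^2,v^3),\qquad
\Lambda_2=\kk[u,v,w]/(u,v,w)^2 .
\]
\item\label{gabriel} A quiver of type $A_4$ has finitely many indecomposable
representations \cite{G}.
\item\label{bertini} An integral variety of minimal degree and codimension at
least two is a rational normal curve, a smooth rational normal scroll, the
Veronese surface in $\PP^5$, or a cone over one of these (del Pezzo and
Bertini, see \cite{EHa}).
\item\label{horrocks} A vector bundle $\cE$ on $\PP^m$ with $\HH^i(\cE(t))=0$
for $0<i<m$ and all $t$ is a direct sum of line bundles (Grothendieck and
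Horrocks, see \cite{OSS}).
\end{enumerate}

\subsection{Scrolls}\label{scrolls}

Let $n\ge2$ and $\cV=\bigoplus_{i=1}^n\cO_{\PP^1}(a_i)$ with
$1\le a_1\le\dots\le a_n$. The scroll $X=S(a_1,\dots,a_n)=\PP(\cV)$ has
degree $d=\sum a_i$. Let $\pi:X\to\PP^1$ be the projection, $F$ the class of
a fibre and $H$ the hyperplane class. Then $\omega_X=\cO_X(-nH+(d-2)F)$ and
\begin{equation}\label{coh}
\HH^i(\cO_X(tH+jF))=\HH^i(\PP^1,(\Sym^t\cV)(j))\qquad\text{for $t\ge0$},
\end{equation}
while all cohomology vanishes for $-n<t<0$. With Serre duality this shows
that $\cO_X(jF)$ is ACM for $-1\le j\le d-1$. The line bundles
\[
\cK=\cO_X(H-F),\qquad\cL=\cO_X((d-1)F)
\]
have initial degree $0$ and $d$ independent sections, so they are Ulrich.
There is no non-zero map between them in either direction.

\section{Representation embeddings from extensions}\label{extensions}

The next lemma is a variant of \cite[Theorem~A]{FP} and
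\cite[Theorem~3.1]{FMS}. We divide by non-invertible maps, as is usual in
representation theory, so that neither simplicity nor semistability is
needed.

\begin{lemma}\label{ext}
Let $B,A_1,\dots,A_m$ be indecomposable MCM modules, with the $A_i$ pairwise
non-isomorphic. Assume that $\Hom(A_i,B)=0$ and that $A_i\oplus B$ is not
Ulrich, for all $i$. Let $W_i$ be the quotient of $\Ext^1(B,A_i)$ by the span
of all push-outs along non-invertible maps $A_j\to A_i$, $1\le j\le m$, and
all pull-backs along non-invertible maps $B\to B$. If
$\sum_i(\dim W_i)^2\ge5$, then $X$ is non-Ulrich wild.
\end{lemma}

\begin{proof}
After discarding and renumbering some $A_i$, we can choose classes
$e_\alpha\in\Ext^1(B,A_{i(\alpha)})$ that are independent in $\bigoplus W_i$
and are distributed among the indices $i$ as $(3)$, $(2,1)$ or $(1,1,1,1,1)$.
Let $Q$ be the quiver with one arrow $\alpha:0\to i(\alpha)$ for each class.
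Let $U$ be the extension of $B$ by $\bigoplus_\alpha A_{i(\alpha)}$ with
class $(e_\alpha)$. For a representation $\rho=(V_i,\rho_\alpha)$ of $Q$,
push out $U\otimes V_0$ along the maps $\id\otimes\rho_\alpha$. This gives an
exact functor $E$ to MCM modules, with exact sequences
\[
0\to\bigoplus_iA_i\otimes V_i\to E(\rho)\to B\otimes V_0\to0
\qquad\text{of class }\sum_\alpha e_\alpha\otimes\rho_\alpha .
\]

Since $\Hom(A_i,B)=0$, a map $\varphi:E(\rho)\to E(\rho')$ induces maps
$\varphi_A$ and $\varphi_B$ on the outer terms, compatible with the two
classes. The algebras $\End(A_i)$ and $\End(B)$ are local with residue field
$\kk$. So, modulo matrices with non-invertible entries, we have
$\varphi_A\equiv\bigoplus\id\otimes\varphi_i$ and
$\varphi_B\equiv\id\otimes\varphi_0$ for unique linear maps
$\varphi_i:V_i\to V_i'$. Read in $\bigoplus W_i$, the compatibility says that
$\varphi_{i(\alpha)}\rho_\alpha=\rho'_\alpha\varphi_0$. Thus
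$\bar\varphi=(\varphi_i)$ is a morphism $\rho\to\rho'$. The assignment
$\varphi\mapsto\bar\varphi$ is linear and respects composition and
identities. In particular $E(\rho)\simeq E(\rho')$ implies $\rho\simeq\rho'$.

If $\varphi$ is an endomorphism with $\bar\varphi=0$, then $\varphi_A$ and
$\varphi_B$ are nilpotent, hence so is $\varphi$. A non-trivial idempotent of
$E(\rho)$ therefore gives one of $\rho$. So $E$ is a representation
embedding. By \ref{U2}, $E(\rho)$ is not Ulrich when all the $V_i$ are
non-zero.

Finally, send $(V,u,v)\in\fmod\Sigma$ to the following representation of $Q$.
\begin{itemize}
\item Type $(3)$: the maps $1,u,v:V\to V$.
\item Type $(2,1)$: the maps
$1,\operatorname{diag}(\lambda_1,\dots,\lambda_5):V^5\to V^5$, with distinct
scalars $\lambda_i$, and the map
$\left(\begin{smallmatrix}1&0&1&1&1\\0&1&1&u&v\end{smallmatrix}\right):V^5\to V^2$.
\item Type $(1,1,1,1,1)$: the maps $(1,0),(0,1),(1,1),(1,u),(1,v):V^2\to V$.
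\end{itemize}
In each case a morphism of such representations acts on all copies of $V$ by
one linear map, which commutes with $u$ and $v$. So these functors are exact
and fully faithful, and we compose them with $E$.
\end{proof}

\section{Varieties of non-minimal degree}\label{nonminimal}

\begin{theorem}\label{points}
Let $x\in X$ be a closed point at which $\omega_X(n-1)$ is generated by
global sections, and let $\Lambda\ne0$ be a finite-dimensional quotient of
$\cO_{X,x}$. Then there is a representation embedding of $\fmod\Lambda$ into
MCM $R$-modules with no Ulrich module in its image.
\end{theorem}

\begin{proof}
\emph{The functor.} Choose a linear form $z$ that is regular on $R$ and does
not vanish at $x$. For $V\in\fmod\Lambda$ put
\[
Z(V)=\bigoplus_{j\ge0}Vz^j,\qquad
f\cdot vz^j=\bigl((f/z^e)v\bigr)z^{j+e}\quad\text{for $f\in R_e$}.
\]
This is a Cohen-Macaulay $R$-module of dimension one, whose sheaf is
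supported at $x$. A map $Z(V)\to Z(V')$ amounts to a linear map $V\to V'$
commuting with all the fractions $f/z^e$. These fractions surject onto
$\Lambda$, so $Z$ is fully faithful.

Let $\mathbf G_\bullet$ be the minimal graded free resolution of $Z(\Lambda)$
over $R\otimes_\kk\Lambda$, and let $\mathbf E\subset\mathbf G_{n-1}$ be the
$n$-th syzygy. Since $z$ is regular on the ring and on the module,
$\mathbf G_\bullet/z\mathbf G_\bullet$ is the minimal resolution of
$\kk\otimes\Lambda$ over $(R/z)\otimes\Lambda$. So it is the minimal
resolution of $\kk$ over $R/z$, tensored with $\Lambda$. It follows that
$\mathbf G_i$ is generated in degrees $\ge i$, and that the differentials
have entries in $\fm\otimes\Lambda$.

In each degree, $\mathbf G_\bullet\to Z(\Lambda)$ is a bounded exact complex
of free $\Lambda$-modules, so it splits over $\Lambda$. Hence the functor
$E(V)=\mathbf E\otimes_\Lambda V$ is exact. Writing $E=E(V)$, $Z=Z(V)$ and
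$G_i=\mathbf G_i\otimes_\Lambda V$, we also get an exact sequence
\begin{equation}\label{res}
0\to E\to G_{n-1}\to\dots\to G_0\to Z\to0 .
\end{equation}
Here $G_i$ is $R$-free and generated in degrees $\ge i$, and
$E\subset\fm G_{n-1}$. As $Z$ has depth one, $E$ is MCM.

\smallskip
\emph{Recovering $V$.} Put $Z^\dagger=\Ext^n_R(Z,\omega)$. By duality
\cite[\S\S3.3, 3.6]{BH}, the other modules $\Ext^i_R(Z,\omega)$ vanish, and
$\dagger$ is an anti-equivalence on Cohen-Macaulay modules of dimension one.
Moreover $Z^\dagger$ is the graded $\kk$-dual of
$\HH^1_\fm(Z)=\bigoplus_{j<0}Vz^j$, so it lives in positive degrees.
Dualizing \eqref{res} gives the exact sequence
\begin{equation}\label{dual}
0\to G_0^\vee\to\dots\to G_{n-1}^\vee\xrightarrow{\ \delta\ }E^\vee
\to Z^\dagger\to0 .
\end{equation}
The module $G_{n-1}^\vee$ is a sum of modules $\omega(j)$ with $j\ge n-1$. By
hypothesis, its elements of degree zero generate its stalk at $x$. Therefore:
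\begin{equation}\label{key}
\text{if $M_0=0$, every map $G_{n-1}^\vee\to M$ is zero on the stalks at $x$.}
\end{equation}
Take $M=Z(V')^\dagger$. Its sheaf is supported at $x$, so by \eqref{key} the
image of a map $G_{n-1}^\vee\to M$ has finite length. As $M$ has positive
depth, the map is zero.

Consequently every map $E(V)^\vee\to E(V')^\vee$ sends
$I=\operatorname{Im}\delta$ into the corresponding submodule $I'$, and
induces a map $Z(V)^\dagger\to Z(V')^\dagger$. In particular
$E(V)\simeq E(V')$ implies $V\simeq V'$.

\smallskip
\emph{Indecomposability.} Let $V$ be indecomposable and $E=E_1\oplus E_2$.
The two projectors of $E^\vee$ preserve $I$, so they decompose $Z^\dagger$.
This module is indecomposable, so we may assume $E_2^\vee\subset I$. By
\eqref{dual}, $\ker\delta$ has a finite resolution by sums of twists of
$\omega$. Since $E_2^\vee$ is MCM, this gives
$\Ext^1(E_2^\vee,\ker\delta)=0$. So the inclusion $E_2^\vee\subset I$ lifts
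to $G_{n-1}^\vee$, and the component $G_{n-1}^\vee\to E_2^\vee$ of $\delta$
is a split surjection. Dually, the submodule $E_2$ is a direct summand of
$G_{n-1}$. It lies in $\fm G_{n-1}$, so it is zero.

\smallskip
\emph{No value is Ulrich.} Suppose that $V\ne0$ and $E$ is Ulrich. By
\ref{U1}, $E^\vee$ is generated in its initial degree. This degree is
positive, because $E^\vee$ surjects onto $Z^\dagger\ne0$. So \eqref{key}
applies to $\delta$, and $E^\vee$ and $Z^\dagger$ have the same stalk at $x$.
This is impossible: the stalk of $Z^\dagger$ is non-zero of finite length,
and a non-zero stalk of $E^\vee$ has depth $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge2$ and $d>N-n+1$]
By \eqref{section}, $\omega_X(n-1)$ has a non-zero section. Since $\omega$ is
MCM and $X$ is reduced, this section generates $\omega_X(n-1)$ at some smooth
point $x$. As $n\ge2$, the ring $\cO_{X,x}$ surjects onto $\Lambda_1$. Apply
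Theorem~\ref{points} and \ref{drozd}.
\end{proof}

\begin{remark}
In Lemma~\ref{ext} and Theorem~\ref{points}, the Hilbert function of the
module attached to $V$ is $\dim V$ times a fixed function. So non-isomorphic
modules $V$ give MCM modules that are not isomorphic even up to twist.
\end{remark}

\section{Varieties of minimal degree}\label{minimal}

Assume that $n\ge2$, that $d=N-n+1$, and that $X$ is not listed in
Theorem~\ref{main}. If the singular locus is finite, then $X$ is normal by
Serre's criterion, hence integral. It has codimension at least two, since the
singular locus of a quadric is a linear space. So by \ref{bertini} there are
three cases: the singular locus has positive dimension, $X$ is a cone with
vertex a point over a smooth variety, or $X$ is a smooth scroll.

In each case we apply Lemma~\ref{ext} to modules $A_i$ whose initial degree
is smaller than that of $B$. Then $A_i\oplus B$ is not Ulrich.

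\subsection{Non-isolated singularities}

We use the standard way of detecting the singular locus by $\Ext^1$, cf.\
\cite{HL}. Let $\fp$ be the homogeneous prime of a curve of singular points.
The ring $R_\fp$ is not regular, so the $(n+1)$-th syzygy of $R/\fp$ is an
MCM module which is not free at $\fp$. Let $B$ be an indecomposable summand
which is not free at $\fp$. A free cover of $B$ does not split at $\fp$, so
its kernel has an indecomposable summand $A$, again MCM, with
$\Ext^1_R(B,A)_\fp\ne0$.

The module $\Ext^1_R(B,A)$ has Krull dimension at least two, so
$\dim\Ext^1(B,A(q))$ tends to infinity with $q$. Take $A_1=A(q)$ with
$q\gg0$. Then $\Hom(A_1,B)=0$, and Nakayama's lemma over
$\End(A)\otimes\End(B)^{\mathrm{op}}$ gives
\[
\dim W_1\ge\frac{\dim\Ext^1(B,A(q))}{\dim\End(A)\cdot\dim\End(B)}\ge3 .
\]

\subsection{Cones}

Here $R=R'[z]$, where $R'=\kk[X']$ and $X'$ is smooth of minimal degree
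$d\ge3$. If $M$ and $M'$ are MCM over $R'$, then $M[z]$ and $M'[z]$ are MCM
over $R$, and
\[
\Ext^i(M[z],M'[z](q))=\bigoplus_{p\le q}\Ext^i_{R'}(M,M')_p\,z^{q-p}.
\]
In particular $\End(M[z])=\kk$ if $M$ comes from a simple bundle on $X'$.

Let $X'$ be the Veronese surface. Let $M$ be the module of the simple ACM
bundle $\Omega_{\PP^2}(1)$, where twists on $\PP^2$ refer to the class of a
line. The Euler sequence gives
\[
\Ext^1_{R'}(M,M)_{-1}=\HH^1(\Omega_{\PP^2}^*\otimes\Omega_{\PP^2}(-2))
\simeq\HH^2(\Omega_{\PP^2}(-2))\simeq\kk^3 .
\]
So Lemma~\ref{ext} applies to $B=M[z]$ and $A_1=B(1)$.

Now let $X'$ be a scroll or a rational normal curve. In the second case $F$
is the class of a point and $H=dF$. We use a quiver with three vertices, as
is done in \cite{FP} for the cone over the twisted cubic. Put
$M_j=\Gamma_*\cO_{X'}(jF)$ and
\[
B=M_{d-1}[z],\qquad A_1=M_{-1}[z](2),\qquad A_2=R(1).
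\]
The line bundle $\cO_{X'}(pH+jF)$ has no sections if $p<0$ and $pd+j<0$.
Hence $\Hom(A_1,B)$, $\Hom(A_2,B)$ and $\Hom(A_1,A_2)$ vanish.

Pull back the sequence $0\to\cO(-1)^{d-1}\to\cO^d\to\cO(d-1)\to0$ from
$\PP^1$. It satisfies \eqref{compare}, so for any $R'$-module $M$ we get an
exact sequence
\[
M^{\oplus d}\to\Hom_{R'}(M_{-1},M)^{\oplus(d-1)}\to\Ext^1_{R'}(M_{d-1},M)\to0 .
\]
For $M=R'$, it shows that $\Ext^1_{R'}(M_{d-1},R')$ vanishes in negative
degrees and has dimension at least $2(d-1)-d\ge1$ in degree zero. Thus
$W_2=\Ext^1(B,A_2)$ is non-zero, and its elements have degree at most one in
$z$.

For $M=M_{-1}$, it shows that the coefficient of $z^2$ in $\Ext^1(B,A_1)$ has
dimension $d-1\ge2$. The maps $A_2\to A_1$ do not involve $z$, because
$M_{-1}$ starts in degree one. So the push-outs of classes in $\Ext^1(B,A_2)$
have no term in $z^2$. Hence $\dim W_1\ge2$, and Lemma~\ref{ext} applies.

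\subsection{Smooth scrolls}

We use the notation of \S\ref{scrolls}. As $X$ is not in the list, either
$n=2$ and $d\ge5$, or $n\ge3$ and $d\ge4$. Therefore $a_1\le d-3$ and
\[
h^0(\cV^*(d-2))=(n-1)d-n\ge3 .
\]
Following \cite[\S5]{FMS}, we pair $\cO_X(H)$ with an extension $\cB$ of
copies of $\cL$ by copies of $\cK$. In place of a mutation, we write down the
extension class.

Let $V=\kk^3\oplus\langle e_1,\dots,e_4\rangle$. Let $\alpha,\beta\in\End V$
vanish on $\kk^3$ and satisfy $\alpha e_i=\lambda_ie_i$ and $\beta e_i=v_i$.
Here the $\lambda_i$ are distinct non-zero scalars, and any three of
$v_1,\dots,v_4$ form a basis of $\kk^3$. An endomorphism commuting with
$\alpha$ preserves $\kk^3$ and each line $\kk e_i$. If it also commutes with
$\beta$, then $v_i$ is an eigenvector with the same eigenvalue as $e_i$, so
the endomorphism is a scalar.

By \eqref{coh} and Serre duality on $\PP^1$, an extension
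\[
0\to\cK\otimes V\to\cB\to\cL\otimes V\to0
\]
is given by a linear map $\xi:\HH^0(\cV^*(d-2))\to\End V$. Choose
$0\ne w\in\HH^0(\cV^*(d-3))$ and a basis $s_0,s_1$ of
$\HH^0(\cO_{\PP^1}(1))$. Let $\xi$ send $s_0w$, $s_1w$ and a third
independent vector to $\alpha$, $\beta$ and $\id_V$. The endomorphisms of
$\cB$ are the pairs $(\varphi,\psi)$ in $\End V$ with
$\varphi\,\xi(y)=\xi(y)\psi$ for all $y$. So $\cB$ is simple.

The space $\Ext^1_X(\cB,\cO_X(H))$ contains the cokernel of the connecting
map
\[
\Hom_X(\cK\otimes V,\cO_X(H))\to\Ext^1_X(\cL\otimes V,\cO_X(H)).
\]
The transpose of this map is
\[
\HH^0(\cV^*(d-3))\otimes V\to V\oplus V,\qquad
w'\otimes v\mapsto\bigl(\xi(s_0w')v,\ \xi(s_1w')v\bigr),
\]
and it kills $w\otimes\kk^3$. Thus $\dim\Ext^1_X(\cB,\cO_X(H))\ge3$. Since
$\HH^0(\cB(-H))=0$, Lemma~\ref{ext} applies to $B=\Gamma_*\cB$ and
$A_1=R(1)$.

\section{Curves}\label{curves}

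Let $n=1$ and $g=h^1(\cO_X)=h^0(\omega_X)$. The ACM sheaves are now the
torsion-free ones. The list of wild curves is due to Drozd and Greuel
\cite{DG}. We deduce what we need from Lemma~\ref{ext} and
Theorem~\ref{points}, which also takes care of the Ulrich condition and of
exactness at the level of modules.

\subsection{Positive genus}

Suppose first that a non-zero section $\sigma$ of $\omega_X$ vanishes at a
smooth point $p_0$. Choose distinct smooth points $p_1,\dots,p_5$ where
$\sigma$ does not vanish. For $i\ge1$, Riemann-Roch gives
$h^0(\cO_X(p_i))=1$, so $\HH^0(\cO_X(p_i-p_j))=0$ for all $j\ne i$. Also
$\HH^1(\cO_X(p_0-p_i))\ne0$, since its dual contains $\sigma$.

There is a line bundle $\Theta$ without cohomology. Indeed, start from
$\Theta=\cO_X(-1)$. As long as $\omega_X\otimes\Theta^*$ has a non-zero
section, replace $\Theta$ by $\Theta(p)$, where $p$ is a smooth point at
which that section does not vanish. This lowers $h^1$ by one and keeps
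$h^0=0$.

Put $\cB=\Theta(-p_0)$ and $\cA_i=\Theta(-p_i)$ for $1\le i\le5$. These
sheaves are simple. By the first paragraph there is no non-zero map from
$\cA_i$ to $\cB$ or to another $\cA_j$, and $\Ext^1_X(\cB,\cA_i)\ne0$. Their
twists by $t\le0$ are contained in $\Theta$, so they have no sections. Their
twists by $t\ge1$ contain $\Theta$ with finite colength, so they have no
$\HH^1$. Hence \eqref{compare} holds. Finally $h^0(\cB)=0$ and
$h^0(\cB(1))=d-1>0$, so $\cB$ is not Ulrich. Lemma~\ref{ext} applies.

\smallskip
Suppose next that $g\ge1$ and that no non-zero section of $\omega_X$ vanishes
at a smooth point. Then $g=1$, and a non-zero section gives an injection
$\cO_X\to\omega_X$. It is an isomorphism, since both sheaves have Euler
characteristic zero.

If $X$ has at most nodes, adjunction gives $2g_C-2+b_C=0$ for each component
$C$. Here $g_C$ is the genus of the normalization of $C$, and $b_C$ is the
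number of its points lying over nodes. So $X$ is an elliptic curve or a
cycle.

Otherwise let $x$ be a singular point which is not a node. If its embedding
dimension is at least three, $\cO_{X,x}$ surjects onto $\Lambda_2$. If not,
the completion of $\cO_{X,x}$ is $\kk[[u,v]]/(f)$ with $f\in(u^2)+(u,v)^3$ in
suitable coordinates, so $\cO_{X,x}$ surjects onto $\Lambda_1$. As $\omega_X$
is trivial, Theorem~\ref{points} and \ref{drozd} apply.

\subsection{Genus zero}

If $g=0$, every subcurve $Y$ has $\HH^1(\cO_Y)=0$. So the components are
smooth and rational. Moreover, if $Y$ is connected and a component
$C\not\subset Y$ meets it, then $Y\cap C$ is one reduced point, by the
sequence
\[
0\to\cO_{Y\cup C}\to\cO_Y\oplus\cO_C\to\cO_{Y\cap C}\to0 .
\]
Suppose that $X$ is not a chain. Let $Y=C_1\cup\dots\cup C_r$ be a maximal
chain in $X$, and let $C$ be another component meeting $Y$, at the point $x$.
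By maximality, $x$ is not a smooth point of $Y$ lying on $C_1$ or $C_r$. So
$r\ge2$, and $x$ lies on both $C_1\cup\dots\cup C_{r-1}$ and
$C_2\cup\dots\cup C_r$.

For $1\le i\le5$, let $\cA_i$ be a line bundle on $Y$ of multidegree
$(i,0,\dots,0,-i)$. Let $\cB=\cO_C(-q)$ with $q\gg0$. These sheaves are
simple, \eqref{compare} holds, and $\cA_i$ has smaller initial degree than
$\cB$. There is no non-zero map between $\cA_i$ and $\cB$, even locally.
Hence
\[
\Ext^1_X(\cB,\cA_i)\simeq\Ext^1_{\cO_{X,x}}(\cO_{C,x},\cO_{Y,x}).
\]
This module is killed by the ideals of $C$ and of $Y$, hence by the maximal
ideal of $x$. It contains $\Ext^1_{\cO_{X,x}}(\kk,\cO_{Y,x})$, because the
maximal ideal of $\cO_{C,x}$ has no non-zero map to $\cO_{Y,x}$. So it is
non-zero, as $\cO_{Y,x}$ has depth one.

For $j\ne i$, a map $\cA_j\to\cA_i$ is a section of a line bundle of
multidegree $(m,0,\dots,0,-m)$ with $m\ne0$. It vanishes on the end of
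negative degree, and then on all the inner components. So it vanishes at $x$
and induces zero on $\Ext^1_X(\cB,-)$. Thus $W_1,\dots,W_5$ are non-zero, and
Lemma~\ref{ext} applies.

This proves the wildness assertion of Theorem~\ref{main} in all cases.

\section{The Segre threefold and the surface scrolls of low degree}\label{finite}

Let $X$ be a smooth scroll, with the notation of \S\ref{scrolls}. ACM sheaves
on $X$ are locally free. We list the factors $\cG_i=\cE_i/\cE_{i+1}$ of a
filtration $\cE=\cE_1\supset\cE_2\supset\cdots$ by increasing $i$, so
subsheaves come last. Two elementary rules will be used.
\begin{enumerate}[label=(\alph*)]
\item\label{swap} If the extension formed by two consecutive factors splits,
they can be interchanged.
\item\label{split} Suppose that the factors are divided into classes, and
that $\Ext^1_X(\cG_i,\cG_j)=0$ whenever $i<j$ and $\cG_i,\cG_j$ lie in
different classes. Then $\cE$ is a direct sum with one summand for each
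class, filtered by the members of that class in the same order.
\end{enumerate}
For \ref{split}, decompose $\cE_2$ by induction. The class of $\cE$ in
$\Ext^1_X(\cG_1,\cE_2)$ then involves only the summand belonging to the class
of $\cG_1$.

\subsection{A filtration by line bundles}

Let $\cE$ be an ACM bundle. The Leray sequences
\[
0\to\HH^1(\rR^{i-1}\pi_*\cE(tH))\to\HH^i(\cE(tH))
\to\HH^0(\rR^i\pi_*\cE(tH))\to0
\]
give, for all $t$,
\begin{equation}\label{leray}
\HH^1(\rR^{i-1}\pi_*\cE(tH))=\HH^0(\rR^i\pi_*\cE(tH))=0,\qquad1\le i\le n-1 .
\end{equation}
A sheaf on $\PP^1$ without sections has no torsion, and $\pi_*\cE(tH)$ has
none either. So all the sheaves $\rR^i\pi_*\cE(tH)$ are locally free, and
therefore commute with base change.

Put $\cN_{t,j}=\cO_X(tH+jF)$ for $t\in\mathbb Z$ and $-1\le j\le d-1$. Order
these line bundles lexicographically by $(t,j)$.

\begin{lemma}\label{filtration}
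Let $\cE$ be an ACM bundle with $\rR^i\pi_*\cE(tH)=0$ for $0<i<n-1$ and all
$t$, a condition which is empty for $n=2$. Then $\cE$ has a filtration with
factors $\cN_{t,j}^{\oplus m_{t,j}}$ in increasing order.
\end{lemma}

\begin{proof}
By base change and \ref{horrocks}, $\cE$ splits on every fibre. The splitting
type is constant, since the numbers $h^0(\cE(tH)|_F)$ are. If $t$ is the
largest degree in this type, the evaluation map
$\pi^*\pi_*\cE(-tH)\to\cE(-tH)$ is, on each fibre, the inclusion of the
trivial summands. So it is a subbundle, and the quotient again has constant
splitting type. Repeating this gives a filtration with factors
$\pi^*\cP_t\otimes\cO_X(tH)$ in increasing order of $t$, where the $\cP_t$
are bundles on $\PP^1$.

After twisting by $-tH$, the factors before the $t$-th have $\pi_*=0$, and
those after it have $\rR^1\pi_*=0$. Hence $\cP_t$ is a quotient of
$\pi_*\cE(-tH)$. By \eqref{leray} we get $\HH^1(\cP_t)=0$, so the summands of
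$\cP_t$ have degree at least $-1$. The same argument applies to the dual
filtration of the ACM bundle $\cE^*\otimes\omega_X$, where $\cP_t$ is
replaced by $\cP_t^*(d-2)$. So these degrees are at most $d-1$.
\end{proof}

By \eqref{coh}, for $(t,i)<(t',j)$ we have
\begin{equation}\label{arrows}
\Ext^1_X(\cN_{t,i},\cN_{t',j})\ne0\quad\Longleftrightarrow\quad
(t'-t)a_1\le i-j-2 .
\end{equation}
The line bundles $\cN_{t,d-1}=\cL(tH)$ and $\cN_{t+1,-1}=\cK(tH)$ are
consecutive. The two corresponding factors form a subquotient $\cU_t$ of
$\cE$, with
\begin{equation}\label{block}
0\to\cK(tH)^{\oplus a}\to\cU_t\to\cL(tH)^{\oplus b}\to0 .
\end{equation}
It is zero or Ulrich, by \ref{U2}.

\subsection{The scrolls $S(1,2)$, $S(2,2)$ and $S(1,1,1)$}\label{easy}

For these scrolls $a_1=d-2\ge1$. Since $i-j\le d$, the inequality in
\eqref{arrows} holds only for $t'=t+1$, $i=d-1$ and $j=-1$. By rule
\ref{split}, an indecomposable bundle satisfying the hypothesis of
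Lemma~\ref{filtration} is therefore an extension \eqref{block}, or a line
bundle $\cN_{t,j}$ with $0\le j\le d-2$. This proves the finiteness assertion
for $S(1,2)$ and $S(2,2)$.

On $X=S(1,1,1)=\PP^1\times\PP^2$, where $H=F+L$, it remains to treat the
bundles that fail that hypothesis. The next lemma is a variant of
\cite[Lemma~6.1]{FMS}.

\begin{lemma}\label{omega}
If $\cE$ is an ACM bundle on $\PP^1\times\PP^2$ and $\rR^1\pi_*\cE(-H)\ne0$,
then $\Omega_\pi(L)$ is a direct summand of $\cE$.
\end{lemma}

\begin{proof}
For any ACM bundle $\cE$ put $T(\cE)=\rR^1\pi_*\cE(-L)$. By \eqref{leray},
$T(\cE)(-1)=\rR^1\pi_*\cE(-H)$ has no cohomology, so $T(\cE)$ is a trivial
bundle. Let $\epsilon\in\HH^1(\Omega_\pi)$ be the class of the Euler sequence
\[
0\to\Omega_\pi(L)\to\cO_X^{\oplus3}\to\cO_X(L)\to0 .
\]
It generates $T(\Omega_\pi(L))\simeq\cO_{\PP^1}$. Since $\HH^1(\cE)=0$, the
map $f\mapsto f_*\epsilon$ from $\Hom_X(\Omega_\pi(L),\cE)$ to
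$\HH^1(\cE(-L))$ is onto. The latter space surjects onto $\HH^0(T(\cE))$. So
every map $\cO_{\PP^1}\to T(\cE)$ equals $T(f)$ for some
$f:\Omega_\pi(L)\to\cE$.

The duality $\cE\mapsto\cE^*(-L)=\cE^*\otimes\omega_X(2H)$ preserves ACM
bundles and fixes $\Omega_\pi(L)$. Relative Serre duality gives
$T(\cE^*(-L))\simeq T(\cE)^*$, naturally in $\cE$. So, dually, every map
$T(\cE)\to\cO_{\PP^1}$ equals $T(g)$ for some $g:\cE\to\Omega_\pi(L)$.

If $T(\cE)\ne0$, we can thus choose $f$ and $g$ with $T(gf)=\id$. As
$\Omega_\pi$ is simple, $gf$ is a non-zero scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{segre}]
If $\rR^1\pi_*\cE(tH)\ne0$ for some $t$, then $\cE$ is a twist of
$\Omega_\pi(L)$ by Lemma~\ref{omega}. Otherwise, by the first paragraph of
\S\ref{easy}, $\cE$ is a twist of $\cO_X$ or of $\cO_X(F)$, or an extension
\eqref{block}. The normalization selects $\Omega_\pi(L)$, $\cO_X(-H)$,
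$\cO_X(F-H)=\cO_X(-L)$, and \eqref{block} with $t=-1$, which is the extension
in the statement. By the K\"unneth formula, $\Omega_\pi(L)$ is ACM, has no
sections, and satisfies $h^0(\Omega_\pi(L+H))=6$. So it is Ulrich.
\end{proof}

\subsection{The scroll $S(1,3)$}

Here $d=4$ and $a_1=1$. By \eqref{arrows}, the non-zero groups $\Ext^1$ from
an earlier line bundle to a later one are those from $\cL(tH)$ to $\cK(tH)$,
and those shown by the arrows
\begin{equation}\label{A4}
\cN_{t+1,0}\longleftarrow\cN_{t,3}\longrightarrow\cN_{t+2,-1}
\longleftarrow\cN_{t+1,2}.
\end{equation}
Each of these three groups is $\HH^1(\cO_{\PP^1}(-2))=\kk$. Let $\cE$ be an
indecomposable ACM bundle which is not Ulrich, filtered as in
Lemma~\ref{filtration}.

We claim that all the sequences \eqref{block} split. By twisting, it suffices
to treat $t=0$. Since $\Hom_X(\cK,\cL)=0$, each indecomposable summand $\cU$
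of $\cU_0$ is again an extension of some $\cL^{\oplus b}$ by some
$\cK^{\oplus a}$. Suppose that $\cU$ is not a line bundle. Then its class,
seen as a map $\kk^b\to\kk^a\otimes\Ext^1_X(\cL,\cK)$, is injective.

Let $\cN=\cN_{t,j}$ come after $\cK$. We check that $\Ext^1_X(\cU,\cN)=0$. As
$\Ext^1_X(\cK,\cN)=0$, this group is the cokernel of
\[
\partial:\Hom_X(\cK^{\oplus a},\cN)\to\Ext^1_X(\cL^{\oplus b},\cN).
\]
The target vanishes unless $\cN$ is $\cK(F)$ or $\cK(H)$. In these two cases
$\Hom_X(\cK,\cN)$ contains $\HH^0(\cO_{\PP^1}(1))$, and the product of this
subspace with $\Ext^1_X(\cL,\cK)$ is the perfect pairing
\[
\HH^0(\cO_{\PP^1}(1))\otimes\HH^1(\cO_{\PP^1}(-3))\to\HH^1(\cO_{\PP^1}(-2)).
\]
The class of $\cU$ being injective, so is the transpose of $\partial$. Hence
$\partial$ is onto.

The duality $\cG\mapsto\cG^*\otimes\omega_X(3H)$ exchanges $\cK$ and $\cL$
and reverses the order of the $\cN_{t,j}$. So we also have
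$\Ext^1_X(\cN,\cU)=0$ when $\cN$ comes before $\cL$. Write
$\cU_0=\cE'/\cE''$, with $\cE''\subset\cE'$ terms of the filtration. By the
first vanishing, the inclusion $\cU\to\cU_0$ lifts to $\cE'$. By the second,
the projection $\cE'\to\cU$ extends to $\cE$. So $\cU$ is a summand of $\cE$,
and $\cE=\cU$ is Ulrich. This contradiction proves the claim.

By rule \ref{swap}, we may now interchange the two factors of every $\cU_t$.
Since $\Ext^1_X(\cK,\cL)=0$, only the arrows \eqref{A4} remain. For different
$t$ these diagrams have no vertex in common. By rule \ref{split}, up to
twist, either $\cE=\cN_{0,1}$, or $\cE$ is filtered by sums of copies of
$\cN_{0,3}$, $\cN_{1,0}$, $\cN_{1,2}$, $\cN_{2,-1}$, in this order.

In the second case the two middle factors form a split extension, and we
interchange them. The first two factors then form a split extension, and so
do the last two. This gives
\[
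0\to\cN_{1,0}^{\oplus m_1}\oplus\cN_{2,-1}^{\oplus m_2}\to\cE\to
\cN_{0,3}^{\oplus m_3}\oplus\cN_{1,2}^{\oplus m_4}\to0 .
\]
The component of the class from $\cN_{1,2}^{\oplus m_4}$ to
$\cN_{1,0}^{\oplus m_1}$ is the class of the middle subquotient, so it is
zero. The other three components are scalar matrices. They form a
representation of the quiver \eqref{A4}, which determines $\cE$ and is
indecomposable because $\cE$ is. By \ref{gabriel} there are finitely many
possibilities. This finishes the proof of Theorem~\ref{main}.

\end{document}
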